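\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SL}[1]{\mathrm{SL}_{#1}\mathbb{C}}
\newcommand{\SU}[1]{\mathrm{SU}_{#1}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ol}[1]{\overline{#1}}

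\title[A short proof of the unitarization theorem]
{A short proof of the unitarization theorem for $\SL{n}$-valued maps,
and explicit $k$-noid unitarizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rossman and Schmitt which
decides, by local conditions, when finitely many analytic maps from a
curve into $\SL{n}$ can be conjugated into $\SU{n}$ by one analytic map.
A unitarizer is chosen arbitrarily at each point, and the resulting
Hermitian form is shown to be analytic apart from removable
discontinuities. The same computation gives an explicit unitarizer for
the monodromy of the symmetric constant mean curvature $k$-noids in the
three space forms.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to give a short and elementary proof of the
Unitarization Theorem of Rossman and Schmitt~\cite[Theorem~2.7]{RS},
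stated here as Theorem~\ref{thm:main}. The theorem concerns analytic maps
$M_1,\dots,M_q$ from a curve into $\SL{n}$, where $M_1$ is locally
diagonalizable with generically distinct eigenvalues and the pair
$M_1,M_2$ is generically irreducible. It says that they have an analytic
simultaneous unitarizer exactly when they have a unitarizer at each point
and a certain graph, defined by orders of vanishing, is everywhere
connected.

The idea is that the Hermitian form defined by the pointwise unitarizers
is forced to be analytic. Choose any unitarizer $W(t)$ at each point $t$,
with no regularity in $t$. In a frame diagonalizing $M_1$, the form
$W^*W$ is $\diag(e^{u_1},\dots,e^{u_n})$ away from isolated points. If
$P$ is the matrix of $M_2$ in this frame and $Q=(P^*)^{-1}$, then
\[
u_\mu-u_\nu=\log\abs{Q_{\mu\nu}/P_{\mu\nu}}
\]
for each edge $(\mu,\nu)$ of the graph. The definition of an edge makes
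the right side analytic. Since the graph is connected and $\sum u_\mu=0$,
every $u_\mu$ is analytic, and the positive square root of the form is
the required unitarizer.

The proof in~\cite{RS}, which is the only one we know for general $n$,
starts from a linear system for the form. It shows that the kernel is
generically a line, builds an analytic section from minors, and corrects
the section to be Hermitian and generically positive. It then uses the
graph to show that the leading Taylor coefficient is invertible, divides
by an analytic $n$th root of the determinant, and applies an analytic
Cholesky decomposition. Schur's lemma is used to glue the local solutions
and to pass from two matrices to $q$. Here positivity, the determinant
condition and invariance under all $q$ matrices hold from the start, and
the linear system is never solved. The whole argument consists of
Lemma~\ref{lem:fill} and Section~\ref{sec:graph}, and it quotes no outside
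result. Its sufficiency half (Proposition~\ref{prop:suff}) assumes no
irreducibility and needs pointwise unitarizers only on a dense set.

We also obtain the local-to-global principle and the commutator criterion
for $\SL{2}$ of~\cite[Theorems~1.10 and~3.4]{RS}
(Theorems~\ref{thm:global} and~\ref{thm:two}). In the last section we
write down a unitarizer for the monodromy of the symmetric constant mean
curvature (CMC) $k$-noids. This reproves their
existence~\cite[Theorem~8.5]{RS} without trace criteria for
unitarizability or higher derivatives of commutators
(Theorem~\ref{thm:noid}). The $r$-unitarization variant and the trinoids
of~\cite{RS} are not discussed.

Several ingredients have been used before. The passage from a unitarizer
$V$ to the form $V^*V$, the graph condition, and the entrywise
equation~\eqref{eq:entry} are all in~\cite{RS}; for earlier results on
$\SL{2}$-valued loops see~\cite{SKKR,DW}. Recovering a diagonal similarity
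of constant matrices along the edges of a graph is classical; see Saunders
and Schneider~\cite{SS} and Engel and Schneider~\cite{ES}. For $n=2$,
diagonal unitarizers built from the ratio of the off-diagonal entries
occur in Kilian, Kobayashi, Rossman and Schmitt~\cite{KKRS}, Kilian and
Schmitt~\cite[Proposition~3.1]{KS}, and Bobenko, Heller and
Schmitt~\cite{BHS}. These are the closest precedents for the formula
above, and Section~\ref{sec:noid} follows their pattern. What is added
here is the observation that this formula, applied to an arbitrary
pointwise choice, proves the general theorem.

\section{Unitarizers and invariant forms}

\subsection{Preliminaries}

Throughout, $\calC$ is a connected real analytic $1$-manifold without
boundary, and analytic means real analytic. The order of vanishing of a
function $f$ at $p$ is written $\ord_p f$; it is $\infty$ if $f\equiv0$
near $p$. A pair of matrices is \emph{irreducible} if its only common
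invariant subspaces are $0$ and $\bbC^n$.

A \emph{unitarizer} of $M_1,\dots,M_q\in\SL{n}$ is a matrix $V\in\SL{n}$
such that $VM_jV^{-1}\in\SU{n}$ for all $j$. An \emph{analytic unitarizer}
of analytic maps $M_1,\dots,M_q\colon\calC\to\SL{n}$ is an analytic map
$V\colon\calC\to\SL{n}$ which is a unitarizer at every point. We call it
\emph{essentially unique} if all others have the form $UV$ with
$U\colon\calC\to\SU{n}$ analytic.

Let $\calP$ be the set of positive definite Hermitian $n\times n$ matrices
of determinant $1$. We call its elements \emph{forms}. With
$M^*=\ol{M}^{\,t}$, a form $X$ is \emph{invariant} under $M$ if
$M^*XM=X$. For $M,V,W\in\SL{n}$, multiplying out gives
\begin{align}
VMV^{-1}\in\SU{n}
 &\iff V^*V\text{ is invariant under }M, \label{eq:inv}\\
WV^{-1}\in\SU{n}
 &\iff W^*W=V^*V. \label{eq:same}
\end{align}

\subsection{Removing discontinuities}

\begin{lemma}\label{lem:fill}
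Let $M_1,\dots,M_q\colon\calC\to\SL{n}$ be analytic and let
$T\subseteq\calC$ be dense. For each $t\in T$ let $X(t)$ be a form
invariant under every $M_j(t)$. Suppose that each $p\in\calC$ has an open
neighborhood $\calU_p$ and an analytic map $X_p\colon\calU_p\to\calP$
which agrees with $X$ on $(T\cap\calU_p)\setminus\{p\}$. Then
$M_1,\dots,M_q$ have an analytic unitarizer.
\end{lemma}

\begin{proof}
Any two of the $X_p$ agree on a dense subset of their common domain, hence
on all of it. So they define one analytic map $Y\colon\calC\to\calP$. It
is invariant under every $M_j$ on a dense set, hence everywhere.
By~\eqref{eq:inv}, the positive square root $V=Y^{1/2}$ is a unitarizer at
every point. It is analytic near any $p$: for a constant $c>\norm{Y(p)}$
we have $\norm{Y/c-\id}<1$ near $p$ in the operator norm, and there
$V=\sqrt c\,\sum_{m\ge0}\binom{1/2}{m}(Y/c-\id)^m$.
\end{proof}

\subsection{From local to global}

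The following consequence is not needed later.

\begin{theorem}\label{thm:global}
Let $M_1,\dots,M_q\colon\calC\to\SL{n}$ be analytic, $q\ge2$, with
$M_1,M_2$ irreducible on a dense set $T$. If there is an analytic
unitarizer near each point, then there is one on $\calC$, and it is
essentially unique.
\end{theorem}

\begin{proof}
Let $X,Y$ be invariant forms at $t\in T$. Then
$XM_j^{-1}X^{-1}=M_j^*=YM_j^{-1}Y^{-1}$, so $X^{-1}Y$ commutes with
$M_1(t)$ and $M_2(t)$. Its eigenspaces are invariant under both, so it is
a scalar, and positivity and $\det X=\det Y$ give $X=Y$. Thus there is
exactly one invariant form at each $t\in T$, and Lemma~\ref{lem:fill}
applies with $X_p=V_p^*V_p$, where $V_p$ is a local unitarizer. Two
analytic unitarizers define the same form on $T$, hence on $\calC$,
and~\eqref{eq:same} gives uniqueness.
\end{proof}

\section{The unitarization theorem for $\SL{n}$}\label{sec:graph}

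\subsection{The graph condition}

Let $A,B\colon\calC\to\SL{n}$ be analytic and let $p\in\calC$. A
\emph{local diagonalizer} of $A$ at $p$ is an analytic $\SL{n}$-valued map
$C$ near $p$ such that $CAC^{-1}$ is diagonal. Given $C$, write
\[
D=CAC^{-1}=\diag(d_1,\dots,d_n),\qquad P=CBC^{-1},\qquad Q=(P^*)^{-1}.
\]
We say that $C$ is \emph{separating} if no two of the $d_\mu$ are
identically equal near $p$.

\begin{definition}\label{def:graph}
Let $C$ be a separating local diagonalizer of $A$ at $p$. Let $G_p$ be the
graph on $\{1,\dots,n\}$ whose edges are the pairs $(\mu,\nu)$ with
\[
\ord_pP_{\mu\nu}=\ord_pQ_{\mu\nu}<\infty .
\]
The pair $(A,B)$ satisfies the \emph{graph condition} at $p$, relative to
$C$, if $G_p$ is connected when directions are ignored.
\end{definition}

In the language of~\cite{RS}, $P$ and $Q$ are $G$-compatible at $p$ when
every edge of $G$ is an edge of $G_p$. So the graph condition is their
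requirement of $G$-compatibility for some connected $G$.

Given a separating $C$, we fix an open interval $\calU\ni p$ in its domain
so small that, on $\calU\setminus\{p\}$, the $d_\mu$ take distinct values
and each entry of $P$ and $Q$ is either identically zero or nowhere zero.

\begin{lemma}\label{lem:diag}
Let $t\in\calU\setminus\{p\}$, and let $X$ be a form invariant under
$A(t)$ and $B(t)$. Then, with all matrices evaluated at $t$,
\begin{equation}\label{eq:form}
X=C^*\diag(e^{u_1},\dots,e^{u_n})\,C
\end{equation}
for real numbers $u_\mu$ of sum $0$, and
\begin{equation}\label{eq:entry}
e^{u_\mu}P_{\mu\nu}=Q_{\mu\nu}\,e^{u_\nu}\qquad\text{for all }\mu,\nu .
\end{equation}
\end{lemma}

\begin{proof}
The form $Y=(C^*)^{-1}XC^{-1}$ is invariant under $D$ and $P$. Invariance
under $D$ says that $\ol{d_\mu}\,d_\nu Y_{\mu\nu}=Y_{\mu\nu}$. Since
$Y_{\mu\mu}>0$, we get $\abs{d_\mu}=1$, and then
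$(d_\nu-d_\mu)Y_{\mu\nu}=0$. So $Y$ is diagonal, with positive entries of
product $1$. Invariance under $P$ says that $YP=QY$, which
is~\eqref{eq:entry}.
\end{proof}

\subsection{Analyticity of the pointwise form}

\begin{proposition}\label{prop:suff}
Let $M_1,\dots,M_q\colon\calC\to\SL{n}$ be analytic and have a unitarizer
at each point of a dense set $T$. Suppose that at each $p\in\calC$ some
pair $(M_i,M_j)$ satisfies the graph condition, relative to some
separating local diagonalizer of $M_i$. Then $M_1,\dots,M_q$ have an
analytic unitarizer, and it is essentially unique.
\end{proposition}

\begin{proof}
For each $t\in T$ choose any unitarizer $W(t)$, and put
$X(t)=W(t)^*W(t)$. Fix $p$, and take $C$ and $\calU$ for the pair given at
$p$. Lemma~\ref{lem:diag} defines functions $u_1,\dots,u_n$ on the dense
subset $T'=(T\cap\calU)\setminus\{p\}$ of $\calU$.

If $(\mu,\nu)$ is an edge of $G_p$, then $Q_{\mu\nu}/P_{\mu\nu}$ extends
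across $p$ to an analytic function without zeros on $\calU$.
By~\eqref{eq:entry},
\begin{equation}\label{eq:edge}
u_\mu-u_\nu=\log\abs{Q_{\mu\nu}/P_{\mu\nu}}\qquad\text{on }T',
\end{equation}
so this difference extends to a real-valued analytic function on $\calU$.
Since $G_p$ is connected, every difference $u_\mu-u_\nu$ is a signed sum
of differences along edges, and so extends as well. Since the $u_\mu$ have
sum $0$, so does
\begin{equation}\label{eq:mean}
u_\mu=\frac1n\sum_{\nu=1}^n(u_\mu-u_\nu).
\end{equation}
By density the extensions still have sum $0$. Inserted
in~\eqref{eq:form}, they give an analytic map $X_p\colon\calU\to\calP$
which agrees with $X$ on $T'$. Lemma~\ref{lem:fill} now gives an analytic
unitarizer.

Equations~\eqref{eq:form}, \eqref{eq:edge} and~\eqref{eq:mean} determine
$X$ on $T'$ from $C$ and $P$ alone. Hence any two analytic unitarizers
define the same form on $T'$, and by continuity at $p$. As $p$ was
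arbitrary, \eqref{eq:same} gives uniqueness.
\end{proof}

\subsection{Simultaneous unitarization}

\begin{theorem}[Unitarization theorem]\label{thm:main}
Let $M_1,\dots,M_q\colon\calC\to\SL{n}$ be analytic, $q\ge2$. Assume that
$M_1,M_2$ are irreducible outside a set of isolated points, and that $M_1$
has a separating local diagonalizer at every point. Then an analytic
unitarizer exists on $\calC$ if and only if, for every $p\in\calC$,
\begin{enumerate}
\item the matrices $M_1(p),\dots,M_q(p)$ have a unitarizer, and
\item the pair $(M_1,M_2)$ satisfies the graph condition at $p$.
\end{enumerate}
Condition \textup{(ii)} may be read either for some or for every
separating local diagonalizer. The analytic unitarizer is essentially
unique.
\end{theorem}

\begin{proof}
Sufficiency and uniqueness are contained in Proposition~\ref{prop:suff}.

Conversely, let $V$ be an analytic unitarizer. Then (i) holds. Fix $p$ and
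any separating local diagonalizer $C$ of $M_1$ at $p$. The diagonal
entries $y_\mu$ of $(C^*)^{-1}V^*VC^{-1}$ are analytic and positive on
$\calU$, and $y_\mu P_{\mu\nu}=Q_{\mu\nu}y_\nu$ on $\calU\setminus\{p\}$
by Lemma~\ref{lem:diag}. So $(\mu,\nu)$ is an edge of $G_p$ whenever
$P_{\mu\nu}\not\equiv0$. Consequently the standard basis vectors indexed
by a connected component of $G_p$ span a subspace invariant under $D$ and
$P$ throughout $\calU$. This pair is irreducible at some point of $\calU$,
so the component is all of $\{1,\dots,n\}$.
\end{proof}

\section{The unitarization theorem for $\SL{2}$}

Following~\cite{RS}, analytic maps $A,B\colon\calC\to\SL{2}$ are called
\emph{infinitesimally irreducible} at $p$ if $[A,B]=AB-BA$ is not
identically zero and its first non-zero Taylor coefficient at $p$ is
invertible. Conjugation by an analytic map $C$ conjugates this coefficient
by $C(p)$, and so preserves the property.

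\begin{theorem}\label{thm:two}
Let $M_1,\dots,M_q\colon\calC\to\SL{2}$ be analytic, and fix $r,s$ with
$[M_r,M_s]\not\equiv0$. Then an analytic unitarizer exists on $\calC$ if
and only if, for every $p\in\calC$,
\begin{enumerate}
\item the matrices $M_1(p),\dots,M_q(p)$ have a unitarizer,
\item one of $M_r$, $M_s$ has a local diagonalizer at $p$, and
\item $M_r,M_s$ are infinitesimally irreducible at $p$.
\end{enumerate}
The analytic unitarizer is essentially unique.
\end{theorem}

\begin{proof}
Assume (i)--(iii). At a given $p$, label the two maps $A,B$ so that $A$
has a local diagonalizer $C$. In the notation of Section~\ref{sec:graph},
\[
[D,P]=(d_1-d_2)\begin{pmatrix}0&P_{12}\\-P_{21}&0\end{pmatrix},
\qquad Q_{12}=-\ol{P_{21}} .
\]
By (iii), $d_1\not\equiv d_2$ and $\ord_pP_{12}=\ord_pP_{21}<\infty$. So
$C$ is separating and $(1,2)$ is an edge of $G_p$.
Proposition~\ref{prop:suff} gives existence and uniqueness.

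For the converse we may assume, after conjugating, that all $M_j$ take
values in $\SU{2}$. Then (i) is trivial. Let $t$ be a real coordinate
centered at $p$. The Taylor coefficients of $[M_r,M_s]$ lie in the real
algebra of matrices
$\bigl(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\bigr)$,
whose non-zero elements are invertible. They do not all vanish, since
$\calC$ is connected. This proves (iii).

The trace-free part of $M_r$ is not identically zero, so near $p$ it is
$t^mS$, with $S$ analytic, trace-free, skew-Hermitian and non-zero at $p$.
Then $\delta=\sqrt{\det S}$ is positive and analytic near $p$, and
$S^2=-\delta^2\id$. Let $v_\pm$ be eigenvectors of $S(p)$ for
$\pm i\delta(p)$. The vectors $(S\pm i\delta\,\id)v_\pm$ form an analytic
basis near $p$ of eigenvectors of $S$, and hence of $M_r$. Rescaling one
of them to make the determinant $1$ proves (ii).
\end{proof}

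\section{Symmetric $k$-noids}\label{sec:noid}

\subsection{The Weierstrass representation}\label{sec:dpw}

We quote the loop group representation of Dorfmeister, Pedit and
Wu~\cite{DPW}, in the form given in~\cite{SKKR}. Take $\lambda_0=1$ for
$\bbR^3$, $\lambda_0\in\bbS^1\setminus\{\pm1\}$ for $\bbS^3$, and
$\lambda_0\in(-1,1)\setminus\{0\}$ for $\bbH^3$. For a holomorphic
function $\kappa$ on a plane domain $\Omega$, put
\begin{equation}\label{eq:xi}
\xi=\begin{pmatrix}0&\lambda^{-1}\\ \lambda h\kappa&0\end{pmatrix}dz,
\qquad
h(\lambda)=\tfrac14\bigl(\lambda+\lambda^{-1}-\lambda_0-\lambda_0^{-1}\bigr).
\end{equation}
Let $\Psi$ be an $\SL{2}$-valued solution of $d\Psi=\Psi\xi$, holomorphic
in $\lambda$ on a neighborhood of $\{0<\abs\lambda\le1\}$. The
Sym--Bobenko formula at $\lambda_0$, applied to the unitary Iwasawa factor
of $\Psi$, gives a conformal CMC immersion of the universal cover of
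$\Omega$. Its mean curvature is any prescribed non-zero number in
$\bbR^3$, is $i(\lambda_0^2+1)/(\lambda_0^2-1)$ in $\bbS^3$, and is
$(1+\lambda_0^2)/(1-\lambda_0^2)$ in $\bbH^3$. We use two properties of
this immersion.
\begin{itemize}
\item[(a)] It descends to $\Omega$ if generators of the monodromy of
$\Psi$ are unitary on $\bbS^1$, equal $\id$ at $\lambda_0$, also equal
$\id$ at $\lambda_0^{-1}$ in the case of $\bbS^3$, and have vanishing
$\lambda$-derivative at $\lambda_0$ in the case of $\bbR^3$.
\item[(b)] It is unchanged when $\Psi$ is replaced by $\Psi K$, where
$K(z,\lambda)\in\SL{2}$ is holomorphic for $\abs\lambda\le1$ and $K(z,0)$
is diagonal.
\end{itemize}
The conditions at $\lambda_0^{\pm1}$ in (a) hold for any matrix which
differs from $\id$ by a holomorphic multiple of $h$.

\subsection{The monodromy}

Fix $k\ge3$ and $w\in\bbR\setminus\{0\}$. The symmetric $k$-noid potential
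of~\cite{RS} is~\eqref{eq:xi} on $\Omega=\bbC\setminus\{z^k=1\}$ with
\[
\kappa(z)=\frac{k^2w\,z^{k-2}}{4(z^k-1)^2}.
\]
Put $\rho=\frac12-\frac12\sqrt{1+wh}$ and assume, as in~\cite{RS}, that
\begin{equation}\label{eq:weight}
1+wh\ge0\ \text{ on }\bbS^1,\qquad \abs{\rho(\pm1)}<1/k .
\end{equation}
On $\bbS^1$ the function $h$ is real and lies between $h(-1)$ and $h(1)$,
so $\rho$ is real and $\abs\rho<1/k$ on all of $\bbS^1$.

Let $\theta=\pi/k$ and $g=\diag(e^{i\theta},e^{-i\theta})$, and let $\Phi$
solve $d\Phi=\Phi\xi$ with $\Phi(0)=\id$. For $0\le j<k$, let $M_j$ be the
monodromy of $\Phi$ along the positively oriented boundary, based at $0$,
of the sector $\abs z\le2$, $\abs{\arg z-2j\theta}\le\theta$. These
matrices generate the monodromy group. Write $M=M_0$. The following facts
are essentially contained in~\cite[Sections~6 and~8]{RS}; we include their
proofs.

\begin{lemma}\label{lem:mono}
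The monodromy has the following properties.
\begin{enumerate}
\item $M_j=g^jMg^{-j}$.
\item $(M-\id)/h$ is holomorphic for $\lambda\in\bbC\setminus\{0\}$.
\item $\tr M=2\cos2\pi\rho$ on $\bbS^1$, and $\tr(Mg)=2\cos\theta$.
\end{enumerate}
Moreover, the immersions induced by $\xi$ extend as immersions across
$z=\infty$.
\end{lemma}

\begin{proof}
The rotation $z\mapsto e^{2i\theta}z$ fixes $0$ and pulls $\xi$ back to
$g\xi g^{-1}$, which gives (i).

Let $N(s)$ be the monodromy of
$\bigl(\begin{smallmatrix}0&1\\s\kappa&0\end{smallmatrix}\bigr)dz$ along
the loop defining $M$. It is entire in $s$, and $N(0)=\id$. With
$\Lambda=\diag(1,\lambda)$ we have $M=\Lambda N(h)\Lambda^{-1}$, which
gives (ii).

The rows of $\Phi$ are $(\lambda y',y)$, where $y''=h\kappa y$. This
equation has a regular singularity at $z=1$ with indicial equation
$\sigma(\sigma-1)=wh/4$. The exponents are $\rho$ and $1-\rho$, which
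gives $\tr M$.

Let $K=\bigl(\begin{smallmatrix}z&0\\-\lambda&1/z\end{smallmatrix}\bigr)$.
In the coordinate $\zeta=-1/z$, the product $\Phi K$ solves the equation
with potential
\[
K^{-1}\xi K+K^{-1}dK
=\begin{pmatrix}0&\lambda^{-1}\\ \lambda h\,z^4\kappa&0\end{pmatrix}d\zeta .
\]
This has the form~\eqref{eq:xi} and is holomorphic at $\zeta=0$. By (b),
the immersions extend across $\infty$. Also the monodromy around
$\abs z=2$ is trivial, so $\id=M_0\cdots M_{k-1}=(Mg)^kg^{-k}=-(Mg)^k$.
Hence $\tr(Mg)$ takes only finitely many values, and is constant in
$\lambda$. At $\lambda_0$ we have $M=\id$, so the constant is $\tr g$.
\end{proof}

\subsection{An explicit unitarizer}

\begin{theorem}\label{thm:noid}
If~\eqref{eq:weight} holds, there is a diagonal $\SL{2}$-valued map
$V(\lambda)$, holomorphic for $\abs\lambda\le1$, such that $V\Phi$ induces
a conformal CMC immersion of $\bbP^1\setminus\{z^k=1\}$ into the space
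form determined by $\lambda_0$.
\end{theorem}

Condition~\eqref{eq:weight} holds for all small $w\ne0$, so this gives a
one-parameter family of $k$-noids for each $k\ge3$ and each $\lambda_0$.

\begin{proof}
We work on $\bbS^1$. By Lemma~\ref{lem:mono}(ii) we can write
\[
M=\begin{pmatrix}a&hb\\hc&d\end{pmatrix}
\]
with $a,b,c,d$ analytic. Put $\tau=\cos2\pi\rho$. The two trace identities
are linear equations for $a$ and $d$, and their solution is
\[
a=\tau+i(\tau-1)\cot\theta,\qquad d=\ol a .
\]
Hence $-h^2bc=1-\abs a^2=(1-\tau)(\tau-\cos2\theta)/\sin^2\theta$. Since
$1-\tau=2\sin^2\pi\rho$ and $wh=-4\rho(1-\rho)$, this becomes
\[
-bc=\frac{w^2}{8}\left(\frac{\sin\pi\rho}{\rho(1-\rho)}\right)^{2}
\frac{\cos2\pi\rho-\cos2\theta}{\sin^2\theta}.
\]
By continuity this also holds at the zeros of $h$, where the quotient in
parentheses is $\pi$. The right side is positive because $\abs\rho<1/k$.
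Therefore $x=-bc/\abs b^2$ is positive and analytic on $\bbS^1$, and
$c=-x\ol b$.

Expand $\frac14\log x=\sum_{m\in\mathbb Z}f_m\lambda^m$ and put
\[
f=f_0+2\sum_{m>0}f_m\lambda^m,\qquad V=\diag(e^{f},e^{-f}).
\]
The $f_m$ decay exponentially, so $V$ is holomorphic on a neighborhood of
the closed unit disk. On $\bbS^1$ we have $e^{2f+2\bar f}=x$, and $h$ is
real, so
\[
VMV^{-1}=
\begin{pmatrix}a&e^{2f}hb\\[2pt]-\ol{e^{2f}hb}&\ol a\end{pmatrix}\in\SU{2}.
\]
Since $V$ commutes with $g\in\SU{2}$, it unitarizes every $M_j$. The
generators $VM_jV^{-1}$ of the monodromy of $V\Phi$ still differ from
$\id$ by holomorphic multiples of $h$. By (a) the immersion descends to
$\Omega$, and by Lemma~\ref{lem:mono} it extends across $\infty$.
\end{proof}

\end{document}
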